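\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\newtheorem*{thm*}{Theorem}
\newtheorem*{lem*}{Lemma}
\newtheorem*{cor*}{Corollary}
\def\Q{\mathbb{Q}}\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}\def\T{\mathbb{T}}
\def\Ac{\mathcal{A}}\def\Gc{\mathcal{G}}\def\Kc{\mathcal{K}}
\def\Lc{\mathcal{L}}\def\Nc{\mathcal{N}}\def\Rc{\mathcal{R}}
\def\Hs{\mathsf{H}}\def\d{\partial}\def\ol{\overline}
\def\al{\alpha}\def\ga{\gamma}\def\om{\omega}\def\La{\Lambda}
\def\le{\leqslant}\def\ge{\geqslant}
\def\Hom{\mathrm{Hom}}\def\Val{\mathrm{Val}}\def\Sc{\mathrm{Sc}}\def\vol{\mathrm{vol}}

\begin{document}

\title[Valuations and groups of translations]
{Valuations on polytopes for discrete and dense groups of translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Khovanski\u{\i}, Kiritchenko and Timorin found generators and relations for the simple $\Z^n$-invariant valuations on polytopes bounded by rational hyperplanes.
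We remove the rationality assumption, allow any locally discrete group of translations, and include polynomial valuations of every degree.
For a class of nondiscrete groups containing the generic finitely generated ones, we determine which generators and relations must be added.
We also answer a question of Grepstad and Lev on the completeness of Hadwiger invariants.
These invariants are complete whenever the rank of the group exceeds the dimension of its span by at most one.
As a consequence, we characterize bounded remainder polytopes in all dimensions.
When the difference is two, completeness can fail: a cube and its rotated copy may differ by a class of order two.
\end{abstract}

\maketitle

\section{Historic overview}

The reader who wants the statements may go directly to Section \ref{s:intro}.

\textbf{Translation scissors congruence} depends on a subgroup $\Gamma\subset\R^n$.
Two finite unions of $n$-dimensional polytopes are \emph{$\Gamma$-scissors congruent} if the first has a finite dissection into polytopes whose translates, by suitable vectors of $\Gamma$, dissect the second.
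The classical obstructions are the Hadwiger invariants, which are signed sums of volumes of faces.
For $\Gamma=\R^n$ there are no other obstructions, and one says that these invariants are \emph{complete}.
This is due to Hadwiger and Glur \cite{HG51} in the plane, and to Jessen and Thorup \cite{JT78} and Sah \cite{Sah79} in general.
The corresponding valuations are classified in \cite{KP16}.

\textbf{Lattices} are the other well understood case.
Lev and Liu \cite{LL19} proved completeness for them.
Khovanski\u{\i}, Kiritchenko and Timorin \cite{KKT26a} considered polytopes bounded by hyperplanes from a prescribed $\Z^n$-invariant family of \emph{rational} hyperplanes.
Their main theorem says that Hadwiger invariants generate the simple invariant valuations, and that all relations come from reciprocity laws and period vanishing conditions.
They proposed to treat polynomial valuations next, and did so in \cite{KKT26b} for polygons and the group $\R^2$.

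\textbf{Bounded remainder sets} lead to dense groups.
Let $1,\al_1,\dots,\al_n$ be linearly independent over $\Q$.
For a bounded measurable set $S\subset\R^n$, let $\chi_S$ be the $\Z^n$-periodization of its indicator function.
The set has \emph{bounded remainder} if the sums $\sum_{k=0}^{m-1}(\chi_S(x+k\al)-\vol(S))$ are bounded uniformly in $m$ and in almost every $x$.
Grepstad and Lev \cite{GL15} introduced Hadwiger invariants for arbitrary subgroups, and used the group $\Z^n+\Z\al$ to obtain necessary conditions for a polytope to have bounded remainder.
In \cite[Section 7.1]{GL15} they asked whether the invariants for a proper subgroup are complete.
After settling the lattice case, Lev and Liu recorded the general case as open.
Related positive and negative results on dissections of windows of cut-and-project sets appear in \cite{EGKL}.

\textbf{Group homology} is an established tool in scissors congruence problems \cite{Dup01}.
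The resolution by polytopal chains that we use comes from the work of Forrest, Hunton and Kellendonk \cite{FHK02} on cut-and-project tilings.
Its integral version, where torsion occurs, is studied in \cite{GHK13}.
Section \ref{s:cc} adapts this known method.
The new results come from comparing the resolution with invariant polynomial forms and with Hadwiger invariants.

\section{Introduction and statement of results}
\label{s:intro}

\subsection{Groups and hyperplanes}
Let $V=\R^n$, let $\Gamma\subset V$ be any subgroup, and let $\Ac$ be a $\Gamma$-invariant set of affine hyperplanes.
An \emph{$\Ac$-polytope} is a nonempty compact intersection of finitely many closed half-spaces with boundaries in $\Ac$.
Our standing assumption is that every bounded set lies in an $\Ac$-polytope.
It holds, for example, if $\Gamma$ spans $V$ and some $n$ members of $\Ac$ meet in a single point.
A \emph{flat} is $V$ or a nonempty intersection of members of $\Ac$.
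Write $\Gamma_L$ for the stabilizer of a flat $L$.
The space $L$, the group $\Gamma_L$ and the induced hyperplanes in $L$ again satisfy the standing assumption.

Define the \emph{excess} of $\Gamma$ by
$$
e(\Gamma)=\dim_\R\ker(\Gamma\otimes_\Z\R\to V).
$$
For a group of finite rank, this is the rank minus the dimension of the span.
Passing to a subgroup does not increase the excess.
One has $e(\Gamma)=0$ exactly when $\Gamma$ is \emph{locally discrete}, that is, all its finitely generated subgroups are discrete.
Lattices and $\Q^n$ are examples.

Call the pair $(\Gamma,\Ac)$ \emph{thin} if $e(\Gamma_H)=0$ for every $H\in\Ac$.
Many dense groups give thin pairs for every $\Ac$.
Among them are the group $\Z^n+\Z\al$ above and all groups generated by $r\ge n$ vectors with algebraically independent coordinates; see \ref{ss:generic}.

\subsection{Convex chains and flags}
Let $C_j$ be the group of integer combinations of oriented $j$-dimensional $\Ac$-polytopes, regarded as currents.
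Thus subdivision does not change a chain, and reversing the orientation changes its sign.
We have a boundary map $\d$ and a decomposition $C_j=\bigoplus_{\dim L=j}C(L)$ over flats.
Once $L$ is oriented, $C(L)$ is the group spanned by the indicator functions of $\Ac$-polytopes in $L$, modulo null sets.
Simple real valuations on $\Ac$-polytopes form the space $\Val=\Hom(C_n,\R)$.
The group of coinvariants $\Sc=(C_n)_\Gamma$ is the simple scissors congruence group.

A \emph{flag of rank $k$} is a sequence of flats $\Lc=(V=L^0\supset\dots\supset L^k)$, where $L^i$ has codimension $i$.
Its \emph{base} is $[\Lc]=L^k$.
For $k>0$, let $\Lc'$ be the flag with the base removed.
Given $c\in C_n$, put $\d_{(V)}c=c$, and let $\d_\Lc c\in C([\Lc])$ be the $[\Lc]$-component of $\d(\d_{\Lc'}c)$.
Only finitely many of these chains are nonzero.

\subsection{Hadwiger invariants and moments}
Let $\Gc$ be the space of all families $\om=(\om_\Lc)$, where $\om_\Lc$ is a differential form of top degree on $[\Lc]$ with real polynomial coefficients.
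Such a family defines a valuation
$$
\mu(\om)(c)=\sum_\Lc\int_{\d_\Lc c}\om_\Lc .
$$
Suppose that $\om$ is $\Gamma$-invariant and supported on the orbit of one flag $\Lc$.
We then call $\mu(\om)$ a \emph{Hadwiger moment}.
If $\om_\Lc$ is a constant volume form, it is the \emph{Hadwiger invariant} $\Upsilon_\Lc$.
Up to normalization, these are the invariants of \cite{GL15,LL19,KKT26a}, and the invariant of rank zero is the volume.
Elements of $\Gc^\Gamma$ are formal, possibly infinite, sums of Hadwiger moments.

\subsection{Reciprocity laws and Stokes relations}
A \emph{gapped flag} $\Lc^\circ$ is obtained from a flag of rank $k$ by deleting one term $L^m$ with $0<m<k$.
For a polynomial form $\zeta$ of top degree on its base, $\d^2=0$ gives the \emph{reciprocity law}
$$
\sum_M\int_{\d_{\Lc^\circ\cup\{M\}}c}\zeta=0,
$$
where $M$ runs over the flats that fill the gap.
For a flag $\Lc$ and a polynomial form $\eta$ of degree $\dim[\Lc]-1$ on $[\Lc]$, we have the \emph{Stokes relation}
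$$
\int_{\d_\Lc c}d\eta-\sum_M\int_{\d_{\Lc\cup\{M\}}c}\eta=0,
$$
where $M$ runs over the flats of codimension one in $[\Lc]$.

Let $\Rc$ be the space of all families $(\eta_\Lc,\zeta_{\Lc^\circ})$ of such forms.
Adding up the relations gives a map $\rho:\Rc\to\Gc$ with $\mu\rho=0$.
On a flag $\Lc$ of rank $k$, it is given by
$$
\rho(\eta,\zeta)_\Lc=d\eta_\Lc-\eta_{\Lc'}|_{[\Lc]}+\sum_{0<m<k}\zeta_{\Lc\setminus\{L^m\}}.
$$
The second term is absent for $k=0$, and forms of negative degree are zero.
Both $\mu$ and $\rho$ commute with $\Gamma$.

\subsection{Main theorem}
\label{ss:main}
For a $\Gamma$-module $E$, let $E^{[d]}$ consist of the elements killed by all products $(\ga_0-1)\cdots(\ga_d-1)$ with $\ga_i\in\Gamma$.
Thus $E^{[0]}=E^\Gamma$.
The space $\Val^{[d]}$ consists of the simple valuations that are \emph{polynomial of degree at most $d$} under $\Gamma$.
Exterior powers of $\Gamma$ are taken over $\Z$.
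Let $Q^j$ be the quotient of $\Hom(\La^j\Gamma,\R)$ by the restrictions of constant $j$-forms on $V$.

\begin{thm*}
\textup{(a)} Let $\Gamma$ be locally discrete and let $\Ac$ be arbitrary.
For every $d\ge0$, the sequence
$$
\Rc^{[d]}\xrightarrow{\ \rho\ }\Gc^{[d]}\xrightarrow{\ \mu\ }\Val^{[d]}\longrightarrow0
$$
is exact.
In particular, Hadwiger moments generate the simple invariant valuations, and the reciprocity laws and Stokes relations generate all relations.
To generate $\Val^\Gamma$, it suffices to take the Hadwiger invariants $\Upsilon_\Lc$ such that $\Gamma_{[\Lc]}$ spans the direction of $[\Lc]$.

\textup{(b)} For every thin pair $(\Gamma,\Ac)$, there is an exact sequence
$$
0\to Q^{n-1}\to\Gc^\Gamma/\rho(\Rc^\Gamma)\xrightarrow{\ \mu\ }\Val^\Gamma\to Q^n\to0.
$$
\end{thm*}

So $Q^n$ measures the additional generators, and $Q^{n-1}$ measures the additional relations.
For $\Gamma=\Z^n+\Z\al$ as above, these spaces have dimensions $n$ and $\binom n2$, whatever $\Ac$ is.

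\subsection{The rational case}
Take $\Gamma=\Z^n$, $d=0$, and rational hyperplanes.
Every invariant polynomial form on a flat $L$ is then constant.
Give each torus $L/\Gamma_L$ volume one.
For $v\in\Gamma_L$, the Stokes relation for $\eta=\iota_v\vol_L$ is the period vanishing condition of \cite{KKT26a} for the loop $v$.
Indeed, $d\eta=0$, and the integral of $\eta$ over a subtorus of codimension one is the intersection index of $v$ with that subtorus.
With this normalization, $\mu$ and $\rho$ are defined over $\Q$.
Applying a $\Q$-linear retraction $\R\to\Q$ to all coefficients turns part (a) into the main theorem of \cite{KKT26a}.

\subsection{The common kernel of Hadwiger invariants}
\label{ss:kernel}
Let $\Nc\subset\Sc$ be the subgroup on which all $\Upsilon_\Lc$ vanish.

\begin{thm*}
Suppose that $(\Gamma,\Ac)$ is thin, or that $n=2$.
Then
$$
\Nc\cong\ker\Big(\det:\La^n\Gamma\Big/\sum_{H\in\Ac}\La^n\Gamma_H\longrightarrow\R\Big).
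$$
\end{thm*}

For a thin pair, the sum in the denominator is zero.
Whenever $\Nc=0$, the Hadwiger invariants embed $\Sc$ into a direct sum of copies of $\R$.
In that case, every simple invariant valuation with values in a divisible group is a sum $\sum\xi_\Lc\circ\Upsilon_\Lc$ with additive maps $\xi_\Lc$, since homomorphisms to divisible groups extend.

\subsection{Completeness}
\label{ss:complete}
From here to the end of this section, $\Ac$ consists of all hyperplanes.
A \emph{polyhedral set} is a finite union of $n$-dimensional polytopes.
The next theorem does not assume thinness, and it produces an actual dissection.

\begin{thm*}
If $e(\Gamma)\le1$, then $\Nc=0$.
Moreover, two polyhedral sets are $\Gamma$-scissors congruent if and only if they have the same Hadwiger invariants.
\end{thm*}

This applies to $\Z^n+\Z\al$ for every $\al\in\R^n$.
The case $\al=0$ is the theorem of Lev and Liu.

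\begin{cor*}
Let $1,\al_1,\dots,\al_n$ be linearly independent over $\Q$.
A polyhedral set has bounded remainder if and only if all its Hadwiger invariants of positive rank for the group $\Z^n+\Z\al$ vanish.
\end{cor*}

The necessity of this condition is \cite[Theorem 5.1]{GL15}; we prove its sufficiency.

\subsection{Two cubes}
\label{ss:cubes}
The bound $e(\Gamma)\le1$ cannot be raised in any dimension $n\ge2$.

\begin{thm*}
Let $R$ rotate the first two coordinates of $\R^n$ by an angle $\theta$ such that $1$, $\cos\theta$, $\sin\theta$ are linearly independent over $\Q$.
Put $\Gamma=\Z^n+R\Z^n$, $A=[0,1]^n$ and $B=RA$.
Then $e(\Gamma)=2$, and $[A]-[B]$ has order exactly two in $\Sc$.
Hence all real simple $\Gamma$-invariant valuations agree on $A$ and $B$, but $A$ and $B$ are not $\Gamma$-scissors congruent.
\end{thm*}

In particular, no polyhedral set is a fundamental domain for both $\Z^n$ and $R\Z^n$, since it would be scissors congruent to both cubes.
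Bounded measurable common fundamental domains do exist \cite{GK25,Spy26}.
We do not compute $\Nc$ for pairs that are not thin and have $n\ge3$ and $e(\Gamma)\ge2$.

\subsection{Organization of the paper}
Section \ref{s:cc} computes the homology of convex chains modulo $\Gamma$.
The main theorem is proved in Section \ref{s:rels}.
Section \ref{s:ker} deals with $\Nc$, bounded remainder sets and the two cubes.
Section \ref{s:one} proves the completeness theorem.
We use standard facts on the homology of groups, for which see \cite{Bro82}.

\section{Convex chains}
\label{s:cc}

\subsection{A resolution}
\label{ss:res}
The complex
$$
0\to C_n\to\dots\to C_0\to\Z\to0
$$
is exact.
Indeed, enclose a given cycle in an $\Ac$-polytope, and cut this polytope by the finitely many hyperplanes that define the cycle.
The cycle becomes a cellular cycle in a contractible complex, whose cells are $\Ac$-polytopes.
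Hence it is a boundary.

\subsection{Acyclicity}
\label{ss:acyc}
\begin{lem*}
If $e(\Gamma_L)=0$, then $\Hs_q(\Gamma_L;C(L))=0$ for all $q>0$.
\end{lem*}

\begin{proof}
Homology commutes with directed unions of groups, so we may replace $\Gamma_L$ by a finitely generated, hence discrete, subgroup $G$.
Take finitely many $\Ac$-polytopes of full dimension in $L$.
Their $G$-translates form a locally finite family.
Partition the union of this family according to which members contain a point, and discard the null parts.
Each remaining part is bounded and, up to a null set, is a finite union of $\Ac$-polytopes.
The group $G$ permutes these parts freely.
Their indicator functions therefore span a free $\Z G$-submodule of $C(L)$ that contains the chosen polytopes.
So $C(L)$ is a directed union of free modules.
\end{proof}

\subsection{Parallelepipeds}
\label{ss:kappa}
Put $\ol C_j=(C_j)_\Gamma$.
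Since $\Gamma$ is torsion free and abelian, $\Hs_j(\Gamma;\Z)=\La^j\Gamma$.
By \ref{ss:res}, there is an equivariant augmentation-preserving chain map from the bar resolution to $C_\bullet$, unique up to homotopy.
It induces maps
$$
\kappa:\La^j\Gamma\to\Hs_j(\ol C_\bullet).
$$
If $\Ac$ contains all hyperplanes, we can send a tuple $(\ga_0,\dots,\ga_j)$ to the oriented simplex with these vertices, degenerate simplices being zero.
The class $\ga_1\wedge\dots\wedge\ga_j$ is the alternating sum of $j!$ bar simplices.
So its image is the oriented parallelepiped spanned by the $\ga_i$.
It follows that
\begin{equation}
\label{e:period}
\int_{\kappa(\xi)}\om=\om(\xi)\quad\text{for every constant $j$-form $\om$ and every }\xi\in\La^j\Gamma.
\end{equation}
This formula holds for any $\Ac$, because $\kappa$ is compatible with enlarging $\Ac$.

\subsection{Homology of coinvariants}
\label{ss:hom}
\begin{lem*}
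\textup{(1)} For a thin pair, $\kappa$ is an isomorphism for $0\le j\le n$.

\textup{(2)} For $n=2$ and any pair, $\kappa:\La^2\Gamma\to\Hs_2(\ol C_\bullet)$ is onto, and its kernel is $\sum_{H\in\Ac}\La^2\Gamma_H$.
\end{lem*}

\begin{proof}
(1) The resolution \ref{ss:res} gives a spectral sequence $E^1_{p,q}=\Hs_q(\Gamma;C_p)$ converging to $\Hs_{p+q}(\Gamma;\Z)$, with edge map $\kappa$.
By Shapiro's lemma, $E^1_{p,q}$ is the sum of the groups $\Hs_q(\Gamma_L;C(L))$ over the orbits of $p$-dimensional flats.
By \ref{ss:acyc}, it vanishes when $q>0$ and $p<n$.
Thus no nonzero differential leaves the bottom row after the first page, and this is the only row in total degrees at most $n$.

(2) Let $Z=\ker(C_0\to\Z)$.
The module $C_0$ is free, so $\Hs_1(\Gamma;Z)=\La^2\Gamma$.
The sequence $0\to C_2\to C_1\to Z\to0$ gives an exact sequence
$$
\Hs_1(\Gamma;C_1)\to\La^2\Gamma\xrightarrow{\pm\kappa}\ol C_2\xrightarrow{\d}\ol C_1.
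$$
The first term is the sum of the groups $\Hs_1(\Gamma_H;C(H))$ over the orbits of lines.
The boundary map identifies $C(H)$ with the group of $0$-chains of degree zero on $H$.
Hence, in the same way, $\Hs_1(\Gamma_H;C(H))=\La^2\Gamma_H$.
By naturality, its map to $\La^2\Gamma$ is induced by the inclusion $\Gamma_H\subset\Gamma$.
\end{proof}

\section{Relations}
\label{s:rels}

\subsection{Polynomial forms}
\label{ss:forms}
Let $\Omega^\bullet$ be the complex of polynomial forms on $V$, and let $W$ be the real span of $\Gamma$.
Call a $\Gamma$-module \emph{acyclic} if its cohomology vanishes in positive degrees.

\begin{lem*}
\textup{(1)} The cohomology of $(\Omega^\bullet)^\Gamma$ is the exterior algebra of $W^*$, and it is represented by constant forms.
If $W=V$, all invariant forms are constant.

\textup{(2)} If $e(\Gamma)=0$, then every $\Omega^j$ is acyclic.
\end{lem*}

\begin{proof}
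(1) A polynomial with period $\ga$ is constant along $\R\ga$.
After choosing a complement to $W$, the invariant complex becomes the tensor product of the constant forms on $W$ with the polynomial forms on $V/W$.
Now apply the Poincar\'e lemma on $V/W$.

(2) It suffices to treat $S=\R[x_1,\dots,x_n]$.
Choose coordinates such that the first $r=\dim W$ basis vectors belong to $\Gamma$.
They generate a subgroup $\Gamma_0$, and $\Gamma/\Gamma_0$ is a torsion group.
The difference operator in $x_1$ is onto, with kernel $\R[x_2,\dots,x_n]$.
Applying the Hochschild--Serre spectral sequence one variable at a time, we see that $\Hs^\bullet(\Gamma_0;S)$ is $\R[x_{r+1},\dots,x_n]$, placed in degree zero.
The torsion abelian group $\Gamma/\Gamma_0$ acts trivially on this real vector space, so it has no higher cohomology with these coefficients.
\end{proof}

\subsection{The cone of integration}
\label{ss:cone}
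Let $C^j=\Hom(C_j,\R)$, with coboundary $\delta$.
In particular, $C^n=\Val$.
Integration is a chain map $I:\Omega^\bullet\to C^\bullet$ between two resolutions of $\R$.
Its cone
$$
\Kc^j=\Omega^{j+1}\oplus C^j,\qquad
(\om,b)\mapsto\big(d\om,\ \delta b+(-1)^{n-1-j}I\om\big),
$$
is therefore exact.
Note that $\Kc^n=\Val$.

Call an $\R\Gamma$-module $N$ \emph{unipotent} if it has a finite filtration whose quotients are the trivial module $\R$.
Fix such a module, and write $\Phi E=\Hom_{\R\Gamma}(N,E)$.

\begin{lem*}
If $e(\Gamma)=0$, then $\Phi\Kc^\bullet$ is exact.
\end{lem*}

\begin{proof}
We have $\Hs^q(\Gamma;C^j)=\Hom(\Hs_q(\Gamma;C_j),\R)$, which vanishes for $q>0$ by \ref{ss:acyc} and Shapiro's lemma.
Together with \ref{ss:forms}, this shows that all $\Kc^j$ are acyclic.
Induction on the filtration of $N$ gives $\mathrm{Ext}^q_{\R\Gamma}(N,\Kc^j)=0$ for $q>0$.
So $\Phi$ preserves the exactness of the bounded complex $\Kc^\bullet$.
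\end{proof}

\subsection{The induction step}
\label{ss:step}
Let $(*_n)$ be the following assertion: in dimension $n$, the sequence
$$
\Phi\Rc\to\Phi\Gc\to\Phi\Val\to0
$$
is exact for all locally discrete $\Gamma$, all $\Ac$, and all unipotent $N$.
The assertion $(*_0)$ holds, since $\Rc=0$ and $\Gc=\Val=\R$ in dimension zero.

\begin{lem*}
Assume $(*_j)$ for all $j<n$, and let $(\Gamma,\Ac)$ be thin.
Then the map $\Phi\Gc/\rho(\Phi\Rc)\to\Phi\Val$ has kernel $\Hs^{n-1}(\Phi\Kc^\bullet)$ and cokernel $\Hs^n(\Phi\Kc^\bullet)$.
\end{lem*}

\begin{proof}
For a flat $L$, let $\Gc(L)$ and $\Rc(L)$ be the spaces defined with $L$ as the ambient space.
Below, $H$ runs over $\Ac$, and $M$ runs over the flats of codimension two.
Sorting flags and gapped flags by their second term gives
$$
\Gc=\Omega^n\times\prod_H\Gc(H),\qquad
\Rc=\Omega^{n-1}\times\prod_M\Gc(M)\times\prod_H\Rc(H).
$$
The middle factor of $\Rc$ consists of the reciprocity laws with the gap in codimension one.

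Products over flats are products of coinduced modules.
For example,
$$
\Phi\prod_H\Gc(H)=\prod_{H\bmod\Gamma}\Hom_{\R\Gamma_H}(N,\Gc(H)).
$$
The groups $\Gamma_H$ and $\Gamma_M$ are locally discrete, and $N$ is unipotent over each of them.
So $(*_{n-1})$ shows that the quotient of $\Phi\Gc$ by the image of the last factor of $\Phi\Rc$ is
$$
\Phi\Omega^n\oplus\Phi C^{n-1}=\Phi\Kc^{n-1}.
$$
On this quotient, $\mu$ is the map $(\om,b)\mapsto I\om+\delta b$, by the recursive definition of $\d_\Lc$.
This is the differential of the cone.

It remains to find the images of the first two factors of $\Phi\Rc$ in $\Phi\Kc^{n-1}$.
An element $\eta$ of the first factor goes to $(d\eta,-I\eta)$.
An element $\zeta$ of the second factor defines valuations on the flats $M$, hence a cochain $z\in\Phi C^{n-2}$, and it goes to $(0,\delta z)$.
Every $z$ arises in this way, by $(*_{n-2})$; for $n=1$, there is no such factor.
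The two images together are thus the image of $\Phi\Kc^{n-2}\to\Phi\Kc^{n-1}$.
\end{proof}

\subsection{Proof of the main theorem}
The lemmas of \ref{ss:cone} and \ref{ss:step} prove $(*_n)$ for all $n$ by induction.
Let $\Gamma$ be locally discrete, and let $J\subset\R\Gamma$ be the augmentation ideal.
The space $J/J^2=\Gamma\otimes\R$ has finite dimension, so $N=\R\Gamma/J^{d+1}$ is unipotent.
For this module, $\Phi E=E^{[d]}$.
This proves the exactness in (a).

For the last claim of (a), take $\om\in\Gc^\Gamma$ and consider the ranks $k=0,\dots,n-1$ in turn.
Suppose that $\Lc$ has rank $k$ and that $\Gamma_{[\Lc]}$ does not span the direction of $[\Lc]$.
By \ref{ss:forms}(1), applied in $[\Lc]$, we have $\om_\Lc=d\eta$ with $\eta$ invariant.
Subtract the corresponding Stokes relations for all such orbits at once.
This removes these terms, and otherwise changes only terms of rank $k+1$.
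At the end, the remaining forms live on flats whose directions are spanned by their stabilizers, so they are constant.

For (b), apply \ref{ss:step} with $N=\R$.
By \ref{ss:hom}(1),
$$
\Hs^j((C^\bullet)^\Gamma)=\Hom(\Hs_j(\ol C_\bullet),\R)=\Hom(\La^j\Gamma,\R),\qquad 0\le j\le n.
$$
By \ref{ss:forms}(1) and \eqref{e:period}, the map induced by $I$ on the cohomology of invariants is the restriction of constant forms from $W$ to $\Gamma$.
It is injective in every degree, because $\Gamma$ spans $W$.
The long exact sequence of the cone now gives $\Hs^j((\Kc^\bullet)^\Gamma)=Q^j$ for $j=n-1$ and $j=n$.
This proves (b).\qed

\medskip

The proof also identifies the outer maps in (b).
The map to $Q^n$ restricts a valuation to $\kappa(\La^n\Gamma)$.
A class in $Q^{n-1}$ is represented by an invariant cocycle $b\in C^{n-1}$.
Expanding $b$ in Hadwiger moments on each hyperplane turns the identity $b(\d c)=0$ into the corresponding additional relation.

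\section{The common kernel}
\label{s:ker}

\subsection{Reduction to cycles}
\label{ss:cycles}
\begin{lem*}
Suppose that, for each $H\in\Ac$, the common kernel of the Hadwiger invariants for $H$ and $\Gamma_H$ is zero.
Then all invariants of positive rank vanish on $c\in\Sc$ if and only if $\d c=0$ in $\ol C_{n-1}$.
\end{lem*}

\begin{proof}
We have $\ol C_{n-1}=\bigoplus_{H\bmod\Gamma}C(H)_{\Gamma_H}$.
Let $\Lc=(V\supset H\supset\cdots)$, and group the translates of $\Lc$ by their second term.
This shows that $\Upsilon_\Lc(c)$ is the value, on the $H$-component of $\d c\in\ol C_{n-1}$, of the Hadwiger invariant for the flag $(H\supset\cdots)$ and the group $\Gamma_H$.
The lemma follows.
\end{proof}

\subsection{Proof of the theorem from \ref{ss:kernel}}
\label{ss:kerproof}
For thin pairs, we use induction on $n$, the case $n=0$ being trivial.
Since $\Gamma_H$ is locally discrete, it has rank at most $n-1$, and the determinant in $H$ is injective on $\La^{n-1}\Gamma_H$.
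By induction, the hypothesis of \ref{ss:cycles} holds.
So $\Nc$ is the kernel of the volume on $\Hs_n(\ol C_\bullet)$.
By \ref{ss:hom}(1) and \eqref{e:period}, this is the kernel of $\det$ on $\La^n\Gamma$.

In dimension one, every pair is thin, and $\det:\Gamma\to\R$ is injective.
Hence the hypothesis of \ref{ss:cycles} holds for every pair in dimension two.
The same argument, with \ref{ss:hom}(2), gives the planar case.\qed

\subsection{Generic groups}
\label{ss:generic}
\begin{lem*}
If $\Gamma$ has rank at least $n$ and $\det:\La^n\Gamma\to\R$ is injective, then every pair $(\Gamma,\Ac)$ is thin and has $\Nc=0$.
\end{lem*}

\begin{proof}
Suppose that $e(\Gamma_H)>0$.
Then $\Gamma_H$ contains a set of at most $n$ vectors that is independent over $\Q$ and dependent over $\R$.
Extend it to $n$ vectors of $\Gamma$ that are independent over $\Q$.
Their exterior product is nonzero but has zero determinant, a contradiction.
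So the pair is thin, and $\Nc=0$ by \ref{ss:kernel}.
\end{proof}

The hypothesis holds when the maximal minors of a matrix of generators are linearly independent over $\Q$.
This is so for generators with algebraically independent coordinates.
For $\Z^n+\Z\al$, the minors are $1,\pm\al_1,\dots,\pm\al_n$.

\subsection{Bounded remainder sets}
We prove sufficiency in the corollary of \ref{ss:complete}.
Let $\Gamma=\Z^n+\Z\al$, which gives a thin pair by \ref{ss:generic}.
Suppose that all invariants of positive rank vanish on $S$.
As in \ref{ss:kerproof}, we get $[S]\in\kappa(\La^n\Gamma)$.
So $[S]=\sum m_i[P_i]$, where $m_i\in\Z$ and the $P_i$ are parallelepipeds spanned by vectors of $\Gamma$.
After periodization,
$$
\chi_S(x)=\sum m_i\chi_{P_i}(x)+g(x)-g(x-\al)\quad\text{almost everywhere},
$$
for some bounded periodic function $g$.
By \cite[Theorem 1]{GL15}, every parallelepiped spanned by vectors of $\Z^n+\Z\al$ has bounded remainder.
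The terms with $g$ telescope along orbits, so $S$ has bounded remainder as well.\qed

\subsection{Proof of the theorem from \ref{ss:cubes}}
First let $n=2$.
The standard basis vectors $e_1,e_2$ and the vectors $f_i=Re_i$ form a basis of $\Gamma$, by the assumption on $\theta$.
By the same assumption, the kernel of $\det$ on $\La^2\Gamma$ has the basis
$$
\xi_0=e_1\wedge e_2-f_1\wedge f_2,\quad
\xi_1=e_1\wedge f_1-e_2\wedge f_2,\quad
\xi_2=e_1\wedge f_2+e_2\wedge f_1.
$$
The subgroup $\sum_H\La^2\Gamma_H$ is generated by the products $u\wedge v$ that lie in this kernel.
If $\xi=p\xi_0+q\xi_1+r\xi_2$ is such a product, then $\xi\wedge\xi=0$, which reads $p^2=q^2+r^2$.
In particular, $p+q+r$ is even.
Conversely, the products
\begin{align*}
(e_1\pm f_2)\wedge(e_2\pm f_1)&=\xi_0\pm\xi_1,\\
(e_1\mp f_1)\wedge(e_2\pm f_2)&=\xi_0\pm\xi_2
\end{align*}
generate the group of all elements with $p+q+r$ even.
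By \ref{ss:kernel}, $\Nc\cong\Z/2$, and its generator is $\kappa(\xi_0)=[A]-[B]$.

For $n>2$, the group is the product of the planar group with $\Z^{n-2}$, so its excess is two.
Multiplying the planar relation by $[0,1]^{n-2}$ gives $2[A]=2[B]$.
Suppose that $[A]=[B]$.
Then the difference of the indicator functions is a finite sum $\sum(\ga_i-1)c_i$ with $c_i\in C_n$.
Restrict this identity to the planes $\R^2\times\{y+v\}$, for a generic $y\in\R^{n-2}$, and sum over $v\in\Z^{n-2}$.
We obtain $[A]=[B]$ in the plane, a contradiction.\qed

\section{Groups of excess at most one}
\label{s:one}

In this section, $\Ac$ consists of all hyperplanes and $e(\Gamma)\le1$.
Scissors congruent sets have equal Hadwiger invariants, so only the converse and the equality $\Nc=0$ need proof.

\subsection{Reduction to a rotation of the torus}
\label{ss:red}
Let all Hadwiger invariants vanish on $c\in C_n$.
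There are finitely many flags with $\d_\Lc c\ne0$.
For each $\Gamma$-equivalent pair among them, choose a vector of $\Gamma$ taking one to the other.
The invariants of $c$ for the subgroup generated by these vectors also vanish.
So we may assume that $\Gamma$ is finitely generated.

Let $W$ be its span.
In a complement to $W$, choose a lattice $\Gamma_1$ with a fundamental parallelepiped $F$ so large that all sets under consideration lie in the interior of $W+F$.
The group $\Gamma\oplus\Gamma_1$ has the same excess as $\Gamma$, and its invariants vanish on $c$, being sums of invariants for $\Gamma$.
A scissors congruence between our sets under $\Gamma\oplus\Gamma_1$ can use only vectors of $\Gamma$.
Likewise, if $c$ vanishes in the coinvariants of $\Gamma\oplus\Gamma_1$, then it vanishes in those of $\Gamma$.
To see this, sum the relation over $\Gamma_1$ and restrict it to $W+F$.

Thus we may assume that $\Gamma$ spans $V$ and has rank $n$ or $n+1$.
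In suitable linear coordinates, $\Gamma=\Z^n+\Z\al$, where either $\al=0$ or $\al$ has infinite order in $\T^n=\R^n/\Z^n$.

\subsection{Periodic chains}
\label{ss:per}
Let $D_j$ be the group of $\Z^n$-periodic, locally finite, integer polytopal $j$-chains in $V$.
Periodization identifies $(C_j)_{\Z^n}$ with $D_j$; the inverse is restriction to $[0,1)^n$.
If $\tau$ denotes translation by $\al$, then $\ol C_j=D_j/(\tau-1)D_j$.
For a constant form $\om$, the \emph{period} $\langle z,\om\rangle$ is the mean integral of $\om$ over $z\in D_j$ per unit volume.
By \ref{ss:hom}(1) for the group $\Z^n$, we have $\Hs_j(D_\bullet)=\La^j\Z^n$.
By \eqref{e:period}, a cycle is a boundary exactly when all its periods vanish.
The cycles in $D_n$ are the constant integer functions.

Let $W_0$ be the identity component of the closure $\ol\Gamma$.
It is a linear subspace, and $\ol\Gamma/W_0$ is a lattice in $V'=V/W_0$.

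\begin{lem*}
A $\tau$-invariant boundary in $D_j$ is the boundary of a $\tau$-invariant chain.
\end{lem*}

\begin{proof}
Choose a splitting $V=V'\times W_0$ and an orientation of $W_0$.
Let $D'_\bullet$ be the complex of periodic chains for the lattice $\ol\Gamma/W_0$.
The map $u\mapsto u\times W_0$ is injective and commutes with $\d$.
Its image consists of all $\tau$-invariant chains of $D_\bullet$.
Indeed, such a chain is invariant under $\ol\Gamma$, by continuity of translations on currents.
Local finiteness then forces the direction of each of its flats to contain $W_0$, and its multiplicities are constant along $W_0$.

Suppose that $z=u\times W_0$ is a boundary.
Then $u$ is a cycle.
Let $\nu$ be a constant volume form on $W_0$.
For a constant form $\om$ on $V'$, the period of $\om$ over $u$ is a nonzero multiple of $\langle z,\om\wedge\nu\rangle=0$.
Hence $u=\d u'$ in $D'_\bullet$, and $z=\d(u'\times W_0)$.
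\end{proof}

\subsection{Vanishing of the kernel}
\label{ss:van}
We prove that $\Nc=0$ by induction on $n$, the case $n=0$ being trivial.
Let all invariants vanish on $c$, make the reduction of \ref{ss:red}, and let $f\in D_n$ be the periodization of $c$.
Then $f$ has mean zero.
All $\Gamma_H$ have excess at most one, so \ref{ss:cycles} and the induction hypothesis give
$$
\d f=(\tau-1)b\quad\text{for some }b\in D_{n-1}.
$$
The boundary $\d b$ is $\tau$-invariant.
By \ref{ss:per}, after subtracting a $\tau$-invariant chain from $b$, we may assume that $b$ is a cycle.
Let $\beta\in\La^{n-1}\Z^n$ be its class, and consider the integer linear form $\lambda(x)=\det(x\wedge\beta)$.

Let $\Pi\in D_n$ be the prism swept out by $b$ along the segment $[0,\al]$.
Then $\d\Pi=(\tau-1)b$, and the mean of $\Pi$ is $\langle b,\iota_\al\vol\rangle=\lambda(\al)$.
The cycle $f-\Pi$ is an integer constant.
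Taking means, we find that $\lambda(\al)\in\Z$.

If $\beta\ne0$, let $b_1$ be the sum of the parallel hyperplanes $\{\lambda=k\}$, $k\in\Z$, all oriented alike.
This periodic cycle is $\tau$-invariant, because $\lambda(\al)\in\Z$.
For one of the two orientations, its class is $\beta$, as one sees in a basis of $\Z^n$ in which $\lambda$ is a multiple of the first coordinate.
If $\beta=0$, put $b_1=0$.
In both cases, $b-b_1=\d g$ for some $g\in D_n$.
Then $f-(\tau-1)g$ is a cycle of mean zero, so it vanishes.
Thus $c=0$ in $\Sc$.\qed

\subsection{Choosing a potential}
\label{ss:pot}
Let the polyhedral sets $A$ and $B$ have the same Hadwiger invariants, and make the reduction of \ref{ss:red}.
By \ref{ss:van}, there is $g\in D_n$, viewed as an integer function on $\T^n$, such that
\begin{equation}
\label{e:cob}
\chi_A(x)-\chi_B(x)=g(x)-g(x-\al)\quad\text{almost everywhere}.
\end{equation}
If $\al=0$, then $\chi_A=\chi_B$.
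Matching the points of $A$ and $B$ over each generic $x\in\T^n$ in lexicographic order gives a scissors congruence.
So assume that $\al$ has infinite order.

For an integer $r\ge0$, let $U_r$ be the set of all $x\in\T^n$ such that $\chi_A$ and $\chi_B$ vanish on the orbit segment $\{x+k\al:|k|\le r\}$.

\begin{lem*}
One can choose $r$, and $g\in D_n$ satisfying \eqref{e:cob}, so that $g=0$ almost everywhere on $U_r$.
\end{lem*}

\begin{proof}
Let $T=\ol\Gamma/\Z^n$ be the closure of $\Z\al$ in $\T^n$.
The unit ball with center $x$ in $x+W_0$ meets a uniformly bounded number of the $(n-1)$-dimensional polytopes across which $g$ jumps.
For almost every $x$, none of the hyperplanes spanned by these polytopes contains $x+W_0$.
By comparison of volumes, the unit ball then contains a ball of a fixed radius $\varepsilon>0$ on which $g$ is constant.
Since $\Z\al$ is dense in the compact group $T$, there is $r$ such that every orbit segment of length $2r+1$ in a coset of $T$ meets every $\varepsilon$-ball in that coset.
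Thus, for almost every coset $Y$, there is an integer $t(Y)$ that $g$ takes on every such segment in $Y$.

By \eqref{e:cob}, $g$ is constant on the segment centered at a generic point of $U_r$.
Hence $g(x)=t(x+T)$ for almost every $x\in U_r$.
For $s\in\Z$, let $X_s$ be the interior of $\{x\in U_r:g(x)=s\}$.
By Fubini's theorem, $t(Y)=s$ for almost every coset $Y$ that meets $X_s$.
So the sets $X_s+T$ are pairwise disjoint up to null sets.
They are $\tau$-invariant and, up to null sets, polyhedral, since $T$ is the image of a finite union of polytopes.
Subtract from $g$ the function that equals $s$ on $X_s+T$ and zero elsewhere.
This preserves \eqref{e:cob} and gives the required vanishing.
\end{proof}

\subsection{The dissection}
We match points in the order in which they occur along orbits.
The same device is used for bounded remainder sets in \cite[Section 3]{EGKL}.
Here, the bound on the displacement comes from \ref{ss:pot}.

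Take $r$ and $g$ from that lemma, and put $h=\max|g|$ and $K=2h(2r+1)$.
Fix a generic orbit $x_k=x+k\al$, $k\in\Z$, in $\T^n$.
Choose integers $S_k$ with $S_k-S_{k-1}=\chi_A(x_k)$, and put $S'_k=S_k-g(x_k)$.
By \eqref{e:cob}, $S'_k-S'_{k-1}=\chi_B(x_k)$.
Label the points of $A$ over $x_k$, in lexicographic order, by the integers in $(S_{k-1},S_k]$.
Label those of $B$ in the same way by the integers in $(S'_{k-1},S'_k]$.
We claim that, for all $k$,
\begin{equation}
\label{e:disp}
S'_{k+K}\ge S_k\quad\text{and}\quad S_{k+K}\ge S'_k.
\end{equation}

If $x_j\in U_r$ for some $j\in[k,k+K]$, then $S_j=S'_j$, and \eqref{e:disp} follows by monotonicity.
Otherwise, split $(k,k+K]$ into $2h$ blocks of $2r+1$ consecutive integers.
The center of each block gives a point outside $U_r$, so $S+S'$ increases by at least one across each block.
Since $|S-S'|\le h$,
$$
2S'_{k+K}\ge(S+S')_{k+K}-h\ge(S+S')_k+h\ge2S_k.
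$$
The other inequality is symmetric.

By \eqref{e:disp}, a label used over $x_k$ for one of the two sets is used for the other over some $x_l$ with $|l-k|\le K$.
Matching equal labels therefore gives a bijection from $A$ to $B$, defined off a null set.
It does not depend on the additive constant in $S$ or on the starting point of the orbit.
It moves each point by a vector $j\al+v$ with $|j|\le K$ and $v\in\Z^n$.
Only finitely many such vectors occur, because $A$ and $B$ are bounded.
The vector assigned to a point is determined by the values of $g$ and of the indicator functions of $A$ and $B$ at a fixed finite set of translates of that point.
Hence the set of points moved by a given vector is polyhedral, up to a null set.
These sets form the required dissection, and the theorem of \ref{ss:complete} is proved.\qed

\end{document}
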